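# Seed-banks in random environment: exact conditions for quenched fixation, and the clustering threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nandan proved quenched convergence to a mono-type equilibrium for the spatial Moran model with seed-banks, assuming bounded colony sizes and a symmetric, recurrent, finite-variance migration kernel. We replace these hypotheses by three conditions that are sufficient for every ergodic environment law and necessary for every aperiodic one. We extend the convergence theorem to the coexistence regime, where we determine all equilibria and their domains of attraction. For i.i.d. seed-bank strengths with an arbitrary distribution and any finite-variance kernel, we give an exact integral test for clustering.

## 1. Setting and results

### 1.1 The model

Fix $\lambda>0$ and a summable, irreducible kernel $a:\mathbb Z^d\to[0,\infty)$ with $a(0)>0$. Put $|a|=\sum_xa(x)$. An *environment* is a family of integers $\mathfrak e=(N_x,M_x)_{x\in\mathbb Z^d}$ with $N_x\ge2$ and $M_x\ge1$.

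Colony $x$ has $N_x$ active and $M_x$ dormant individuals, each of type ♡ or ♠. An active individual at $x$ copies the type of a uniformly chosen active individual at $y$ at rate $a(y-x)$. At rate $\lambda$ it trades places with a uniformly chosen dormant individual at $x$. The process $Z(t)=(X_x(t),Y_x(t))_x$ counts the active and dormant individuals of type ♡. The two mono-type laws are $\delta_{\mathbf 0}$ and $\delta_{\mathfrak e}$.

Started from i.i.d. types of density $\theta$, the process converges to an equilibrium $\nu_\theta=\nu_\theta^{\mathfrak e}$. There is *clustering* if any two ancestral lineages coalesce almost surely, and *coexistence* otherwise. By Theorem 3, clustering means that all equilibria are mixtures of $\delta_{\mathbf 0}$ and $\delta_{\mathfrak e}$.

Put $r_x=M_x/N_x$ and $m_x=1+r_x$. A single lineage is the chain $\Theta$ on $\mathbb Z^d\times\{0,1\}$, where $1$ means active, with rates
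$$(x,1)\to(y,1):\ a(y-x),\qquad (x,1)\to(x,0):\ \lambda,\qquad (x,0)\to(x,1):\ \lambda/r_x .$$
Write $p_t$ for its transition kernel and $o=(0,1)$.

With $dk$ the normalised Lebesgue measure on $[-\pi,\pi]^d$, let
$$\psi(k)=\sum_xa(x)(1-e^{ik\cdot x}),\qquad \hat G=\int\frac{dk}{\operatorname{Re}\psi(k)} .$$
Then $\hat G$ is the Green function at the origin of the symmetrised walk, so $\hat G=\infty$ means that this walk is recurrent. Irreducibility gives $\operatorname{Re}\psi(k)\ge c|k|^2$.

Call $a$ **sectorial** if $|\operatorname{Im}\psi|\le K\operatorname{Re}\psi$ for some $K<\infty$. Every symmetric kernel is sectorial. If $a$ has a finite second moment and drift $v=\sum_x x\,a(x)$, then $\psi(k)=-iv\cdot k+O(|k|^2)$, so $a$ is sectorial exactly when $v=0$.

Throughout, $\mathbb P$ is a law on environments that is stationary and ergodic under the shifts $T_x$, and $\rho=\mathbb E r_0\in(0,\infty]$. We call $\mathbb P$ *aperiodic* if $\mathbb P(T_x\mathfrak e=\mathfrak e)=0$ for all $x\ne0$. Every non-degenerate i.i.d. law is aperiodic.

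Initial laws $(\mu^{\mathfrak e})$ are *consistent* if there are measurable $[0,1]$-valued functions $f_A,f_D$ with
$$\mu^{\mathfrak e}[X_x/N_x]=f_A(T_x\mathfrak e),\qquad \mu^{\mathfrak e}[Y_x/M_x]=f_D(T_x\mathfrak e).$$
Every pair $f_A,f_D$ is realised by a product of binomial laws. We study the following property.

> **(H)** For every consistent family there is a constant $\theta$ such that, for $\mathbb P$-almost every $\mathfrak e$, $Z(t)$ converges in law to $(1-\theta)\delta_{\mathbf 0}+\theta\delta_{\mathfrak e}$.

### 1.2 Previous results

To my knowledge, the best results for this model are the following.

* Den Hollander and Nandan [5] constructed the process under growth conditions, together with its dual and the laws $\nu_\theta$.
* In [6] they assume $\sup_xr_x<\infty$, a non-clumping condition on $(N_x)$, and regularly varying return probabilities. They show that clustering implies $\hat G=\infty$, and prove the converse for symmetric $a$.
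* The main theorem of Nandan [13] proves (H) when $2\le N_x,M_x\le\mathfrak K$ for a constant $\mathfrak K$, $d\le2$, and $a$ is symmetric with a finite second moment. The constant is
$$\theta=\frac{\mathbb E[f_A+r_0f_D]}{1+\rho}.\tag{1}$$
That paper also finds the domains of attraction in the clustering regime.

Both [6] and [13] list two open problems: the domains of attraction under coexistence, and the clustering regime for unbounded seed-bank strengths $r_x$. Infinite-mean wake-up times are treated in [3], for a different, spatially homogeneous model.

### 1.3 New results

**Theorem 1 (quenched convergence).**

(a) *If $\rho<\infty$, $a$ is sectorial and $\hat G=\infty$, then (H) holds, with $\theta$ given by (1).*

(b) *If $\mathbb P$ is aperiodic, each of these three conditions is necessary for (H). In fact, if $\rho=\infty$ or $a$ is not sectorial, there is a consistent family for which the quenched mean of $X_0(t)$ almost surely has no limit.*

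(c) *Let $\rho<\infty$ and let $a$ be sectorial, with $d$ and $\hat G$ arbitrary. Suppose that $\mathfrak e$ and a configuration $z=(X_x,Y_x)_x$ are jointly stationary and ergodic. Then for almost every $(\mathfrak e,z)$ the process started from $z$ converges in law to $\nu^{\mathfrak e}_\theta$, where $\theta=\mathbb E[(X_0+Y_0)/N_0]/(1+\rho)$.*

(d) *Let $\rho<\infty$ and let $a$ be arbitrary. The quenched laws in (c) still converge in probability. So do those in (H), provided there is clustering.*

Thus, for an aperiodic law and a kernel with finite second moment, (H) holds if and only if $d\le2$, $v=0$ and $\rho<\infty$.

Clustering is a shift-invariant event, so it has probability $0$ or $1$. For $s\in[0,1]$ put
$$\Phi(s)=\mathbb E[1\wedge sm_0],\qquad\Psi(s)=\mathbb E[1\wedge(sm_0)^2].$$

**Theorem 2 (clustering or coexistence).**

(a) *If $\hat G<\infty$, in particular if $d\ge3$, there is coexistence.*

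(b) *If $\rho<\infty$ and $\int dk/|\psi|=\infty$, there is clustering.*

(c) *Let $d\le2$, let $a$ have a finite second moment, and let $(r_x)$ be i.i.d. There is clustering if and only if*
$$\int_0^1\Phi(s)^{-2/d}\,ds=\infty\quad\text{when }v=0,\qquad\qquad\int_0^1\Psi(s)^{-(3-d)/2}\,ds=\infty\quad\text{when }v\neq0 .$$

For example, if $\mathbb P(r_0>t)\asymp t^{-\alpha}$ in (c), clustering occurs exactly in these ranges:

| | $v=0$ | $v\ne0$ |
|---|---|---|
| $d=1$ | $\alpha\ge1/2$ | $\alpha\ge1$ |
| $d=2$ | $\alpha\ge1$ | $\alpha\ge2$ |

So clustering can occur with $\rho=\infty$, and it can fail with $\rho<\infty$ and $\hat G=\infty$. We do not determine the regime for dependent environments outside cases (a) and (b).

For a configuration $z$ put
$$\vartheta_t(z)=\sum_x\Big[p_t(o,(x,1))\frac{X_x}{N_x}+p_t(o,(x,0))\frac{Y_x}{M_x}\Big].$$

**Theorem 3 (every environment and every kernel).** *For each continuous function $F$,*
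$$\sup_z\big|E_zF(Z(t))-\nu_{\vartheta_t(z)}[F]\big|\longrightarrow0\qquad(t\to\infty).\tag{2}$$
*Under coexistence, the extremal equilibria are exactly the $\nu_\theta$, $\theta\in[0,1]$. In that regime, the process started from $\mu$ converges in law if and only if the law of $\vartheta_t$ under $\mu$ converges weakly to some $Q$, and the limit is then $\int\nu_\theta\,Q(d\theta)$. In particular, the limit is $\nu_\theta$ if and only if $\vartheta_t\to\theta$ in $\mu$-probability.*

**Sources of the methods.** Section 2 follows the strategy used for the voter model [11, Ch. V]; see [1] for a version with stirring on regular graphs. Lemma 7 adapts the mass-transport argument of [8, 4]. Neumann bracketing, used in §3.6, is standard for random Schrödinger operators. The square-function argument in §4.2 goes back to Stein [14], and was extended to analytic semigroups in [10]. For convolution powers, the role of the sector condition was found by Bellow, Jones and Rosenblatt [2] and by Losert [12].

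We write $P,E$ for probability and expectation in a fixed environment, and $\mathbf P,\mathbf E$ for their $\mathbb P$-averages. Constants $c,C\in(0,\infty)$ may change from line to line.

## 2. Fixed environments

### 2.1 Construction

Give colony $x$ a set of $N_x$ active and $M_x$ dormant *slots*. Slot $u$ carries $\eta(u)\in\{0,1\}$, where $1$ means ♡. Use independent Poisson clocks as follows.

* An active slot $u$ in $x$ copies an active slot $u'$ in $y$ at rate $q(u,u')=a(y-x)/N_y$. We allow $u'=u$ and count this as a jump.
* An active slot $u$ and a dormant slot $u'$ in $x$ swap types at rate $q(u,u')=q(u',u)=\lambda/M_x$.

Traced backwards in time, a type follows a Markov chain $\xi$ with rates $q$ and kernel $q_t$, which projects to $\Theta$. This chain does not explode: active slots have total jump rate $\beta=|a|+\lambda$, and every dormant slot is followed by an active one. Tracing lineages therefore defines a Feller process $\eta_t$ in every environment.

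For a finite set $U$ of slots, let $U_t$ be its set of ancestors a time $t$ back, and let $\eta(U)=\prod_{u\in U}\eta(u)$. Then
$$E_\eta[\eta_t(U)]=E[\eta(U_t)],\qquad \nu_\theta[\eta(U)]=E\,\theta^{|U_\infty|},\tag{3}$$
where $|U_\infty|=\lim_t|U_t|$. Under clustering, (3) gives $\nu_\theta=(1-\theta)\delta_{\mathbf 0}+\theta\delta_{\mathfrak e}$.

The dynamics is invariant under permutations of slots within a population, so the counts form a Markov process $Z$. We identify laws of counts with permutation-invariant laws of $\eta$. For such laws the first identity in (3) is the duality relation of [5, Cor. 3.11]. Hence $Z$ is the process of [5] whenever the latter is defined.

### 2.2 Three lemmas

**Lemma 4.** *For all slots $u,u'$ and $s\ge0$, $\|q_t(u,\cdot)-q_{t+s}(u',\cdot)\|_{TV}\to0$ as $t\to\infty$.*

*Proof.* First let $u=u'$. Given the sequence of slots visited and the dormant holding times, the active holding times are i.i.d. $\mathrm{Exp}(\beta)$. The total variation distance between $\mathrm{Gamma}(n,\beta)$ and its translate by $s$ tends to $0$ as $n\to\infty$. So we can couple two copies that differ only in their first $n$ active holding times, with the sums of these differing by exactly $s$ with probability $1-o(1)$. On that event $\xi'_{t+s}=\xi_t$ for all large $t$. This proves the case $u=u'$.

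Now let $\sigma_n$ be the time of the $n$-th copying jump. By the strong Markov property, the first case and dominated convergence,
$$\big\|q_t(u,\cdot)-E_u\,q_t(\xi_{\sigma_n},\cdot)\big\|_{TV}\to0\qquad(t\to\infty).$$
The slot $\xi_{\sigma_n}$ is a uniform active slot in the colony reached after $n$ steps of the walk with step law $a/|a|$. This walk is irreducible and aperiodic. By Ornstein's coupling, the total variation distance between its $n$-step laws from two starting points tends to $0$. Letting $n\to\infty$ completes the proof. ∎

Consequently, bounded $q_1$-invariant functions are constant. The same holds for $\Theta$, and for a pair of independent copies of either chain.

For $u\ne u'$, let $\tau_{uu'}$ be the coalescence time of their lineages and $h(u,u')=P(\tau_{uu'}<\infty)$. Let $g(u,u')$ be the probability that two *independent* copies of $\xi$ started from $u,u'$ collide, that is, occupy the same slot at some time. Set $g(u,u)=1$.

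**Lemma 5.** *The lineages of distinct slots $u_1,\dots,u_n$ can be coupled with independent copies of $\xi$ so that, with probability at least $1-\sum_{j<l}g(u_j,u_l)$, the two systems agree and remain at distinct slots forever. Moreover $h\le g\le Ch$, where $C$ depends only on $a$ and $\lambda$.*

*Proof.* In both systems, a particle moves to an unoccupied slot at the rates $q$. Let $\zeta$ be the chain that makes only these moves. The independent system also has collisions, at rate $J=\sum_{j\ne l}q(u_j,u_l)$. The lineages also have coalescences and mutual swaps, at a total rate $J'\in[J/2,J]$, because a swapping pair is counted once instead of twice.

Let the two systems follow $\zeta$ until $\int J\,dt$, respectively $\int J'dt$, exceeds a common $\mathrm{Exp}(1)$ variable. This gives the coupling. For $n=2$ it also gives $h\le g'\le g\le2g'$, where $g'$ is the probability of a coalescence or a mutual swap. The last inequality uses $1-e^{-2t}\le2(1-e^{-t})$.

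Suppose one lineage is active and the other dormant in the same colony $x$. They swap at rate $\lambda/M_x$. The dormant one moves to another active slot at rate $\lambda(N_x-1)/M_x$, and the next jump is then a coalescence with probability $a(0)/(\beta N_x)$. Coalescence happens at most once, and $(N_x-1)/N_x\ge1/2$. The compensation formula therefore gives
$$h\ge\frac{a(0)}{2\beta}\,E[\text{number of mutual swaps}].$$
Hence $g'\le(1+2\beta/a(0))h$. ∎

For independent copies $\Theta,\Theta'$, let $w_t=1/N_x$ if $\Theta_t=\Theta'_t=(x,1)$ for some $x$, and $w_t=0$ otherwise. Put $I=\int_0^\infty w_t\,dt$.

**Lemma 6.** *One of the following holds, for all starting points simultaneously.*

(i) *$I=\infty$ almost surely, and there is clustering.*

(ii) *$I<\infty$ almost surely, $Eg(\xi_t,\xi'_t)\to0$ for independent copies $\xi,\xi'$, and there is coexistence.*

*Proof.* As a function of the starting pair, $P(I=\infty)$ is bounded and invariant. It is constant by Lemma 4, and equals $0$ or $1$ by Lévy's zero–one law.

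Suppose $I=\infty$ almost surely. Before the first collision time $\tau$, the collision rate is at least $2a(0)w_t$. So $2a(0)E\int_0^\tau w_t\,dt\le1$, which forces $\tau<\infty$. Thus $g\equiv1$, and $h\ge1/C$ by Lemma 5. Then
$$P(\tau_{uu'}>s)\le C\,P(s<\tau_{uu'}<\infty)\to0,$$
which is clustering.

Suppose $I<\infty$ almost surely. Let $\Sigma_t$ be the sum, over the jumps of $(\xi,\xi')$ up to time $t$, of the value of $w$ just after the jump. Given the jump chain, states with $w>0$ are held for independent $\mathrm{Exp}(2\beta)$ times. Hence $\Sigma_\infty<\infty$ almost surely.

We use Lévy's extension of the Borel–Cantelli lemma: an increasing process with bounded jumps and its compensator are almost surely finite together. Off the diagonal, the density of the compensator of $\Sigma$ is

* $a(y-x)/N_y+a(x-y)/N_x=J$ at a pair of active slots in colonies $x,y$;
* $\lambda/M_x=J/2$ at an active and a dormant slot of the same colony $x$.

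At all other pairs $J=0$. So the number of collisions has a finite compensator and is finite. The chains therefore eventually stay apart, which means that $Eg(\xi_t,\xi_t')\to0$. Since $h\le g$, there is coexistence. ∎

### 2.3 Proof of Theorem 3

Fix $U$. By Lemma 5 and the Markov property,
$$\varepsilon_s:=E\sum_{\{u,u'\}\subset U_s}g(u,u')\le C\sum_{\{u,u'\}\subset U}P(s<\tau_{uu'}<\infty)\to0\qquad(s\to\infty),$$
where the sums run over two-element subsets. Applying the coupling of Lemma 5 from time $s$ gives
$$\Big|E\,\eta(U_t)-E\prod_{u\in U_s}(q_{t-s}\eta)(u)\Big|\le\varepsilon_s .$$
If $\eta$ has counts $z$, then $\vartheta_t(z)$ is the average of $q_t\eta$ over the active slots of colony $0$. By Lemma 4, $(q_{t-s}\eta)(u)-\vartheta_t(z)\to0$ uniformly in $\eta$, for each $u$. Hence
$$\limsup_{t\to\infty}\sup_\eta\big|E\,\eta(U_t)-E\,\vartheta_t(z)^{|U_\infty|}\big|\le\varepsilon_s+P(|U_s|\ne|U_\infty|).$$
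Let $s\to\infty$. The functions $\eta(U)$ span a dense subspace of the continuous functions, so (3) gives (2).

Put $\nu_Q=\int\nu_\theta\,Q(d\theta)$, and let $Q_t$ be the law of $\vartheta_t$ under $\mu$. By (2), $E_\mu F(Z(t))-\nu_{Q_t}[F]\to0$. The map $Q\mapsto\nu_Q$ is continuous and affine on a compact set. Taking $\mu$ invariant shows that its image is the set of all equilibria.

Under coexistence, Lemma 6 provides, for each $n$, sets $U$ of $n$ slots with $\sum_{\{u,u'\}\subset U}g(u,u')$ arbitrarily small. For such sets $\nu_Q[\eta(U)]$ is arbitrarily close to $\int\theta^nQ(d\theta)$. So $\nu_Q$ determines $Q$, and the map is an affine homeomorphism onto the set of equilibria. The remaining assertions follow. ∎

## 3. Proof of Theorem 2

### 3.1 Two tests

Let $\mathfrak m(x,1)=1$ and $\mathfrak m(x,0)=r_x$. Let $p_t^*$ be the kernel of $\Theta$ with $a(\cdot)$ replaced by $a(-\,\cdot)$. Comparing rates gives
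$$\mathfrak m(\mathsf x)\,p_t(\mathsf x,\mathsf y)=\mathfrak m(\mathsf y)\,p^*_t(\mathsf y,\mathsf x),\qquad \mathsf x,\mathsf y\in\mathbb Z^d\times\{0,1\}.\tag{4}$$
Abbreviate $p_t(x,y)=p_t((x,1),(y,1))$. Let $Af(x)=\sum_ya(y)(f(x)-f(x+y))$. This operator has Fourier multiplier $\psi$.

For two chains started at $o$,
$$EI\le\mathcal K:=\int_0^\infty\sum_xp_t(0,x)^2\,dt .$$
By Lemma 6, **$\mathbb E\mathcal K<\infty$ implies coexistence.**

Let $p_t^\Lambda$ be the kernel killed on leaving a cube $\Lambda$, and let $\mathcal K_\Lambda=\int_0^\infty\sum_{x,y\in\Lambda}p_t^\Lambda(x,y)^2dt$. The killed kernels increase to $p_t$, and all but $o(|\Lambda|)$ sites are farther than any fixed distance from the boundary. Stationarity therefore gives
$$\mathbb E\mathcal K\le\liminf_{|\Lambda|\to\infty}|\Lambda|^{-1}\mathbb E\mathcal K_\Lambda.\tag{5}$$

To prove clustering we shall contradict the following lemma.

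**Lemma 7.** *Under coexistence there is a random variable $b=b(\mathfrak e)\in(0,1]$ such that, for $\alpha\in\{0,1\}$,*
$$\mathbb E\Big[b\int_0^\infty\sum_x\mathfrak m(x,\alpha)\,p_t((x,\alpha),o)^2\,dt\Big]\le\mathbb E\,\mathfrak m(0,\alpha).$$

*Proof.* Take $b=N_0^{-1}E_{o,o}[e^{-I}]$, which is positive by Lemma 6. Pathwise,
$$\int_0^\infty w_t\exp\Big(-\int_t^\infty w_s\,ds\Big)dt=1-e^{-I}\le1 .$$
Start both chains at $(0,\alpha)$ and take expectations. The Markov property gives
$$\sum_xb(T_x\mathfrak e)\int_0^\infty p_t((0,\alpha),(x,1))^2\,dt\le1 .$$
Multiply by $\mathfrak m(0,\alpha)$, apply $\mathbb E$, and shift the term indexed by $x$ by $-x$. ∎

### 3.2 Part (a)

Let $\mathcal L$ be the generator killed outside $\Lambda$, acting on $\ell^2(\Lambda\times\{0,1\},\mathfrak m)$. Let $\Pi$ be the orthogonal projection onto the active layer. Put
$$\mathcal S=-\tfrac12(\mathcal L+\mathcal L^*),\qquad\mathcal X=\int_0^\infty e^{t\mathcal L^*}\Pi e^{t\mathcal L}\,dt .$$
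Then $\mathcal K_\Lambda=\operatorname{tr}(\Pi\mathcal X)$ and $\mathcal L^*\mathcal X+\mathcal X\mathcal L=-\Pi$. Multiplying the last identity by $\mathcal X$ and taking traces gives $\mathcal K_\Lambda=2\operatorname{tr}(\mathcal X\mathcal S\mathcal X)$.

The operator $-\mathcal S$ is the killed generator for the symmetrised kernel, so $\mathcal S$ is positive definite. By Cauchy–Schwarz,
$$\mathcal K_\Lambda^2=\operatorname{tr}\big(\Pi\mathcal S^{-1/2}\cdot\mathcal S^{1/2}\mathcal X\big)^2\le\operatorname{tr}(\Pi\mathcal S^{-1}\Pi)\cdot\tfrac12\mathcal K_\Lambda .$$
Dormancy does not change the total time spent at an active state, so $\operatorname{tr}(\Pi\mathcal S^{-1}\Pi)\le|\Lambda|\hat G$. By (5), $\mathbb E\mathcal K\le\hat G/2$. ∎

### 3.3 Part (b)

Suppose that $\rho<\infty$ and that there is coexistence. For $\zeta=\varepsilon+i\omega$ with $\varepsilon>0$, let $f_\zeta=\int_0^\infty e^{-\zeta t}p_t(\cdot,o)\,dt$. Write $\|\cdot\|_{\mathfrak m}$ for the norm of $\ell^2(\mathfrak m)$. Lemma 7 and Plancherel's theorem give
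$$\int_{\mathbb R}\mathbb E\big[b\|f_\zeta\|_{\mathfrak m}^2\big]\,d\omega\le2\pi(1+\rho).\tag{6}$$
Add the transformed backward equations at $(x,1)$ and $(x,0)$ with weights $1$ and $r_x$. The exchange terms cancel, leaving
$$\zeta\,[f_\zeta(x,1)+r_xf_\zeta(x,0)]+Af_\zeta(\cdot,1)(x)=\mathbf 1_{\{x=0\}} .\tag{7}$$

Let $\varphi(x)=\int_{\{|\psi|\le\omega\}}e^{ik\cdot x}dk$ and $F(\omega)=\varphi(0)$. Then $\|\varphi\|_2^2=F(\omega)$ and $\|A^*\varphi\|_2\le\omega\|\varphi\|_2$. Viewing $\varphi$ as a function on both layers, $\mathbb E\|\varphi\|^2_{\mathfrak m}=(1+\rho)F(\omega)$. For $\omega\ge\varepsilon$, pairing (7) with $\varphi$ gives
$$F(\omega)\le3\omega\|f_\zeta\|_{\mathfrak m}\|\varphi\|_{\mathfrak m}.$$
Multiply by $\sqrt b$, take expectations and use Cauchy–Schwarz. This gives $\mathbb E[b\|f_\zeta\|_{\mathfrak m}^2]\ge cF(\omega)/\omega^2$, with $c$ independent of $\varepsilon$ and $\omega$. Inserting this in (6) and letting $\varepsilon\downarrow0$,
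$$\int\frac{dk}{|\psi|}=\int_0^\infty\frac{F(\omega)}{\omega^2}\,d\omega<\infty .$$
This proves (b). ∎

### 3.4 Part (c): coexistence forces the integral to converge

For the rest of Section 3, $L$ runs over powers of $2$.

The reflected chain started at $o$ consists of a walk $S$ with rates $a(-\,\cdot)$, independent of $\mathfrak e$, with dormant periods inserted at rate $\lambda$. Let $\mathcal T_s$ be the real time at which the active time reaches $s$. Given $\mathfrak e$ and $S$, it has
$$\text{mean }\int_0^sm_{S_t}\,dt\qquad\text{and variance }\frac2\lambda\int_0^sr_{S_t}^2\,dt.\tag{8}$$

Assume coexistence. By (4) and Lemma 7, $\mathbb E[b\int\sum_xp_t^*(0,x)^2dt]\le1$. Suppose that, for large $L$, we have disjoint deterministic sets $\Gamma_L\subset\mathbb Z^d\times[0,\infty)$ with
$$\mathbf E\Big[b\int_0^\infty\mathbf 1\{(S_s,\mathcal T_s)\in\Gamma_L\}\,ds\Big]\ge cL^2.\tag{9}$$
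The left side is the integral of $\mathbb E[b\,p_t^*(0,x)]$ over $\Gamma_L$, for counting measure times Lebesgue measure. Cauchy–Schwarz on each $\Gamma_L$ then gives
$$\sum_LL^4/|\Gamma_L|<\infty.\tag{10}$$

We now construct such sets. The functions $\Phi$ and $\Psi$ are continuous, nondecreasing and positive on $(0,1]$, and go from $0$ to $1$.

**The case $v=0$.** Fix a small $\varepsilon>0$. Choose $s_L$ with $\Phi(s_L)=\varepsilon L^{-d}$, so that $s_L\downarrow0$. Put
$$t_L=L^{2-d}/s_L,\qquad D_L=\{x:L\le|x|<2L\},\qquad\Gamma_L=D_L\times[0,t_L].$$
The expected number of sites visited by $S$ up to time $L^2$ is at most $CL^d$. This follows from Doob's inequality for $d=1$ and by counting jumps for $d=2$. Also
$$\mathbb P(m_0>1/s_L)\le\Phi(s_L),\qquad\mathbb E[m_0;\,m_0\le1/s_L]\le\Phi(s_L)/s_L .$$
Distinguish whether a site with $m_x>1/s_L$ has been visited. By (8) and Markov's inequality,
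$$\mathbf P(\mathcal T_{L^2}>t_L)\le CL^d\Phi(s_L)+\frac{L^2\Phi(s_L)}{s_Lt_L}\le C\varepsilon .$$

By the central limit theorem, for large $L$ the expected time $S$ spends in $D_L$ before time $L^2$ is at least $c_0L^2$. Since $S$ is independent of $b$, the left side of (9) is at least $(c_0\mathbb Eb-C\varepsilon)L^2$. So (9) holds for small $\varepsilon$, and (10) gives $\sum_LL^2s_L<\infty$. Finally,
$$\int_{s_{2L}}^{s_L}\Phi(s)^{-2/d}ds\le4\varepsilon^{-2/d}L^2s_L,$$
so the integral converges.

**The case $v\ne0$.** Choose $s_L$ with $\Psi(s_L)=\varepsilon L^{-2}$. Put $m'_x=m_x\wedge s_L^{-1}$ and $\ell=\mathbb Em'_0$. Then $\ell^2\le\mathbb E[m_0'^2]=\varepsilon(Ls_L)^{-2}$. For a large constant $\kappa$, let
$$\Gamma_L=\big\{(x,t):\ |x+vs|\le\kappa L\text{ and }|t-\ell s|\le s_L^{-1}\text{ for some }s\in[L^2,2L^2]\big\}.$$
For large $L$ the spatial projections of these sets are disjoint, and each has at most $CL^{d+1}$ points. Given $x$, the admissible $s$ lie in an interval of length $CL$, so $t$ lies in an interval of length $C/s_L$. Hence $|\Gamma_L|\le CL^{d+1}/s_L$, with $C$ depending on $\kappa$.

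Let $s\in[L^2,2L^2]$, and let $\mathcal T'$ be the clock built from $m'$. It can be coupled to agree with $\mathcal T$ until $S$ visits a site with $m_x>1/s_L$. Such a visit occurs by time $s$ with probability at most $CL^2\Psi(s_L)=C\varepsilon$.

Let $l_x$ be the time spent by $S$ at $x$ up to time $s$. Since $S$ is transient, $E\sum_xl_x^2\le2s\int_0^\infty P(S_t=0)\,dt\le Cs$. By (8) and the independence of the $m'_x$,
$$\mathbf E(\mathcal T'_s-\ell s)^2\le\mathbb E[m_0'^2]\Big(\frac{2s}\lambda+E\sum_xl_x^2\Big)\le C\varepsilon s_L^{-2}.$$
Chebyshev's inequality gives $\mathbf P((S_s,\mathcal T_s)\notin\Gamma_L)\le C(\varepsilon+\kappa^{-2})$, where $C$ depends on neither $\varepsilon$ nor $\kappa$. So (9) holds for small $\varepsilon$ and large $\kappa$. By (10), $\sum_LL^{3-d}s_L<\infty$. Since
$$\int_{s_{2L}}^{s_L}\Psi(s)^{-(3-d)/2}ds\le(4/\varepsilon)^{(3-d)/2}L^{3-d}s_L,$$
the integral converges.

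### 3.5 A resolvent formula for the converse

For $\omega>0$, let $R_\omega(x,y)=\int_0^\infty e^{-i\omega t}p_t^\Lambda(x,y)\,dt$. Let $A_\Lambda$ be the restriction of the matrix $A$ to $\Lambda$. Eliminating the dormant layer from the backward equation gives
$$R_\omega=(A_\Lambda+V)^{-1},\qquad V(x)=i\omega+\frac{i\lambda\omega r_x}{\lambda+i\omega r_x}.$$
The fraction has nonnegative real and imaginary parts, and modulus at least $c(1\wedge\omega r_x)$. Hence
$$\operatorname{Re}V,\ \operatorname{Im}V\ge0,\qquad\operatorname{Re}V+\operatorname{Im}V\ge cW,\qquad W(x):=\omega+(1\wedge\omega r_x)\ge1\wedge\omega m_x.\tag{11}$$
By Plancherel's theorem,
$$\int_0^\infty p_t^\Lambda(x,y)^2\,dt=\frac1\pi\int_0^\infty|R_\omega(x,y)|^2\,d\omega.\tag{12}$$
We show that $\mathbb E\mathcal K<\infty$ whenever the integral in (c) converges.

### 3.6 The converse for $v=0$

**Reduction to a self-adjoint operator.** Let $H=-\Delta_\Lambda+W$, where $\Delta_\Lambda$ is the restriction of the lattice Laplacian matrix to $\Lambda$. Let $\mathcal M=A_\Lambda+V$. The sector condition, the bound $\operatorname{Re}\psi\ge c|k|^2$ and (11) give
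$$(K+1)\operatorname{Re}\langle\mathcal Mf,f\rangle+\operatorname{Im}\langle\mathcal Mf,f\rangle\ge c\langle Hf,f\rangle .$$
So $|\langle\mathcal Mf,f\rangle|\ge c\langle Hf,f\rangle$. It follows that $R_\omega=H^{-1/2}\mathcal BH^{-1/2}$ with $\|\mathcal B\|\le C$. Hölder's inequality for Schatten norms gives
$$\sum_{x,y}|R_\omega(x,y)|^2\le C\operatorname{tr}H^{-2}.\tag{13}$$

**Counting small eigenvalues.** For a cube $B$ of side $L$, let $\mathcal D(f)$ be the sum of $|f(x)-f(y)|^2$ over the edges inside $B$. The eigenvalues of this form are
$$\gamma_n=\sum_{j=1}^d4\sin^2\frac{\pi n_j}{2L}\ge\frac{4|n|^2}{L^2},\qquad n\in\{0,\dots,L-1\}^d .$$
Call $B$ *bad* at frequency $\omega$ if the form $\mathcal D(f)+\sum_BW|f|^2$ has an eigenvalue below $1/(4L^2)$. It has at most one such eigenvalue. Let $\omega_L$ be the Lebesgue measure of the set of frequencies at which $B$ is bad. Since $W\ge\omega$, we have $\omega_L\le L^{-2}$.

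Take the side of $\Lambda$ to be a power of $2$. If $L$ is at most this side, partition $\Lambda$ into cubes of side $L$. By the min–max principle, the number of eigenvalues of $H$ below $1/(4L^2)$ is at most the number of bad cubes. For larger $L$ there are no such eigenvalues, because $-\Delta_\Lambda\ge(\text{side})^{-2}$. Grouping the eigenvalues into the intervals $[1/(16L^2),1/(4L^2))$, we obtain
$$|\Lambda|^{-1}\mathbb E\operatorname{tr}H^{-2}\le C+C\sum_LL^{4-d}\,\mathbb P(B\text{ is bad}).$$
Use this for $\omega\le1$, and use $H\ge\omega$ for $\omega>1$. Then (5), (12) and (13) give
$$\mathbb E\mathcal K\le C+C\sum_LL^{4-d}\,\mathbb E\omega_L.\tag{14}$$

Write $\bar f$ for the average of $f$ over $B$. The cube is not bad if there is a probability vector $\sigma$ on $B$ such that
$$\Big|\sum_B\sigma f-\bar f\Big|^2\le L^{2-d}\mathcal D(f)\ \text{ for all }f,\qquad\text{and}\qquad W\ge L^{d-2}\sigma.\tag{15}$$
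Indeed, in that case
$$\|f\|_2^2=\|f-\bar f\|_2^2+L^d|\bar f|^2\le\tfrac14L^2\mathcal D(f)+2L^2\mathcal D(f)+2L^2\sum_BW|f|^2 .$$

**Dimension one.** The first condition in (15) holds for every $\sigma$, since $|f(x)-f(y)|^2\le L\mathcal D(f)$. Take $\sigma=m/\sum_Bm$. By (11), the second condition holds for $\omega\ge1/(L\sum_Bm)$. So $\omega_L\le1/(L\sum_Bm)$.

Let $\phi(s)=\mathbb Ee^{-sm_0}$. Then $\mathbb E[1/\sum_Bm]=\int_0^\infty\phi(s)^Lds$, and
$$\sum_LL^3\,\mathbb E\omega_L\le\int_0^\infty\sum_LL^2\phi^L\,ds\le4\int_0^\infty\sum_{n\ge1}n\phi^n\,ds=4\int_0^\infty\frac{\phi}{(1-\phi)^2}\,ds .$$
Since $\phi(s)\le e^{-s}$, and $1-\phi\ge c\Phi$ on $[0,1]$, this is finite when $\int_0^1\Phi^{-2}<\infty$.

**Dimension two.** Put $m'=m\wedge L$, $\ell=\mathbb Em'_0=L\Phi(1/L)\ge1$, and $\sigma=m'/\sum_Bm'$. Note that $\operatorname{Var}m'_0\le L\ell$. Let $(\chi_n)$ be an orthonormal eigenbasis for $\mathcal D$, and put
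$$\Xi=\sum_{n\ne0}|\langle m'-\ell,\chi_n\rangle|^2/\gamma_n .$$
Cauchy–Schwarz and independence give, respectively,
$$\Big|\sum_B\sigma f-\bar f\Big|^2=\frac{|\sum_B(m'-\ell)(f-\bar f)|^2}{(\sum_Bm')^2}\le\frac{\Xi\,\mathcal D(f)}{(\sum_Bm')^2},\qquad\mathbb E\,\Xi\le CL^3\ell\log(2L).$$
By the Chebyshev and Markov inequalities, outside an event of probability at most $C\log(2L)/L$ we have $\sum_Bm'\ge L^2\ell/2$ and $\Xi\le L^4\ell^2/4$. When these two bounds hold, so does (15), for every $\omega\ge2/(L^2\ell)$. On the exceptional event we use $\omega_L\le L^{-2}$. Therefore
$$\sum_LL^2\,\mathbb E\omega_L\le\sum_L\Big(\frac2{L\Phi(1/L)}+\frac{C\log(2L)}L\Big)\le4\int_0^1\frac{ds}{\Phi(s)}+C .$$

In both dimensions, (14) gives $\mathbb E\mathcal K<\infty$.

### 3.7 The converse for $v\ne0$

Let $(\mathsf S_n)$ be the discrete-time walk from $0$ with step law $a/|a|$, and let $\mathcal R_n$ be the number of sites it visits up to time $n$. We first show that, for some $c_1>0$,
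$$\sum_nP(\mathcal R_n<c_1n)<\infty.\tag{16}$$
Truncate the increments of $v\cdot\mathsf S$ from above at a level $\kappa$ so large that their mean remains positive. Each strict record of the truncated walk raises its maximum by at most $\kappa$, and is also a strict record of $v\cdot\mathsf S$. So $\kappa\mathcal R_n$ is at least the position of the truncated walk at time $n$. Now (16) follows from the Hsu–Robbins theorem [7]: for i.i.d. variables with finite variance, the probabilities that the sample mean deviates from the mean by a fixed amount are summable.

Put $\gamma(x)=|a|/\big||a|+V(x)\big|$. By (11), $\gamma\le(1+cW^2)^{-1/2}$. Expanding the resolvent in paths gives
$$|R_\omega(0,y)|\le\frac1{|a|}\sum_{n\ge0}E\Big[\prod_{j=0}^n\gamma(\mathsf S_j);\ \mathsf S_n=y\Big].\tag{17}$$
For $\omega>1$ we have $\gamma\le(1+c\omega^2)^{-1/2}$, so $\sum_y|R_\omega(0,y)|^2\le C\omega^{-2}$.

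For $\omega\le1$ we have $\mathbb E\gamma(0)\le e^{-c\Psi(\omega)}$. Square (17), using an independent copy $\mathsf S'$, and sum over $y$. Keep one factor $\gamma$ for each distinct site of the longer path. By independence of the $r_x$,
$$\mathbb E\sum_y|R_\omega(0,y)|^2\le C\sum_{n\ge n'}E\big[e^{-c\Psi(\omega)\mathcal R_n};\ \mathsf S_n=\mathsf S'_{n'}\big].$$
The terms with $\mathcal R_n<c_1n$ contribute at most a constant, by (16) and the transience of $\mathsf S'$. With $\delta=c'\Psi(\omega)$ for a small $c'>0$, the other terms contribute at most a constant times
$$\sum_{n,n'}e^{-\delta(n+n')}P(\mathsf S_n=\mathsf S'_{n'})=\int\frac{dk}{|1-e^{-\delta}(1-\psi/|a|)|^2}\le\int\frac{C\,dk}{(\delta+|k|^2+|v\cdot k|)^2}\le C\delta^{-(3-d)/2}.$$
Here we used $\operatorname{Re}\psi\ge0$ and $|\psi(k)|\ge c(|k|^2+|v\cdot k|)$, and integrated first in the direction of $v$.

These bounds are uniform in $\Lambda$. By (12) and monotone convergence,
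$$\mathbb E\mathcal K\le C+C\int_0^1\Psi(\omega)^{-(3-d)/2}\,d\omega .$$
This completes the proof of Theorem 2. ∎

## 4. Proof of Theorem 1

### 4.1 The environment seen from a lineage

Define
$$\mathsf P_tf(\mathfrak e,\alpha)=\sum_{x,\alpha'}p_t((0,\alpha),(x,\alpha'))\,f(T_x\mathfrak e,\alpha'),\qquad\mathbb Q(d\mathfrak e,\alpha)=\mathfrak m(0,\alpha)\,\mathbb P(d\mathfrak e).$$
Define $\mathsf P_t^*$ in the same way from $p_t^*$. By (4) and stationarity, these two Markov semigroups are adjoint with respect to $\mathbb Q$. So both preserve $\mathbb Q$, which has total mass $1+\rho$. Up to normalisation, this is the invariant measure found in [13].

If $f$ is bounded and $\mathsf P_1f=f$ almost everywhere, then $(x,\alpha)\mapsto f(T_x\mathfrak e,\alpha)$ is almost surely constant by Lemma 4. Since $\mathbb P$ is ergodic, $f$ is constant. The same holds for $\mathsf P_1^*$.

**Proposition 8.** *Let $\rho<\infty$, let $f$ be bounded and measurable, and put $\theta=\mathbb Q[f]/(1+\rho)$. Then $\mathsf P_tf(\cdot,1)\to\theta$ in $L^1(\mathbb P)$. If $a$ is sectorial, the convergence is also almost sure. Both statements remain true if $\mathfrak e$ carries additional marks that are jointly stationary and ergodic with it.*

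*Proof of the $L^1$ statement.* The marks play no role in the argument. By the preceding paragraph, the environment process is stationary and ergodic under $\mathbb Q/(1+\rho)$. Birkhoff's theorem and bounded convergence give
$$\bar{\mathsf P}_sf:=\frac1s\int_0^s\mathsf P_tf\,dt\to\theta\quad\text{almost everywhere and in }L^1(\mathbb Q).\tag{18}$$
Now
$$\|\mathsf P_tf-\theta\|_1\le\|\mathsf P_t(f-\bar{\mathsf P}_sf)\|_1+\|\bar{\mathsf P}_sf-\theta\|_1 .$$
For fixed $s$, the first term tends to $0$ by Lemma 4 and bounded convergence. Then let $s\to\infty$.

### 4.2 Almost sure convergence for sectorial kernels

The generator of $\mathsf P_t$ on $L^2(\mathbb Q)$ is $\mathsf L=\mathsf L_{\rm ex}-\mathsf A$. Here $\mathsf L_{\rm ex}$ generates the reversible two-state exchange chain, so it is self-adjoint and nonpositive. The operator
$$\mathsf Af(\mathfrak e,\alpha)=\alpha\sum_xa(x)\big(f(\mathfrak e,1)-f(T_x\mathfrak e,1)\big)$$
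is bounded. To verify this identification, condition on a rate-$|a|$ Poisson clock of proposed migrations, ignored during dormancy. This gives the Dyson–Phillips series for a bounded perturbation of $\mathsf L_{\rm ex}$.

By the spectral theorem for the shifts, $\langle\mathsf Af,f\rangle$ is the integral of $\psi$ against a positive measure. So the numerical ranges of $-\mathsf L$ and $-\mathsf L^*$ lie in the sector $\{|\operatorname{Im}\zeta|\le K\operatorname{Re}\zeta\}$. Put $\mathcal E(f)=-\operatorname{Re}\langle\mathsf Lf,f\rangle$. For such generators the semigroups are analytic, and
$$\|\mathsf L^*\mathsf P_t^*\|\le C/t,\qquad|\langle\mathsf Lf,g\rangle|^2\le(1+K)^2\mathcal E(f)\mathcal E(g)$$
on the common domain of $\mathsf L$ and $\mathsf L^*$ [9, §§VI.1 and IX.1].

For $\|g\|_2\le1$ we thus have $\mathcal E(\mathsf P_t^*g)\le C/t$. Since $\langle\mathsf L\mathsf P_{2t}f,g\rangle=\langle\mathsf L\mathsf P_tf,\mathsf P_t^*g\rangle$, it follows that
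$$t\,\|\mathsf L\mathsf P_{2t}f\|_2^2\le C\,\mathcal E(\mathsf P_tf)=-\frac C2\,\frac d{dt}\|\mathsf P_tf\|_2^2 .$$
Therefore $\int_0^\infty t\,\|\mathsf L\mathsf P_tf\|_2^2\,dt<\infty$.

By the backward equation, $y(t)=\mathsf P_tf(\mathfrak e,1)$ is continuously differentiable, with derivative $\mathsf L\mathsf P_tf(\mathfrak e,1)$. So $\int_0^\infty t|y'(t)|^2dt<\infty$ almost surely. For every $t_0$, Cauchy–Schwarz gives
$$\limsup_{t\to\infty}\Big|y(t)-\frac1t\int_0^ty(s)\,ds\Big|=\limsup_{t\to\infty}\Big|\frac1t\int_0^ts\,y'(s)\,ds\Big|\le\Big(\int_{t_0}^\infty s|y'(s)|^2ds\Big)^{1/2}.$$
Let $t_0\to\infty$ and use (18). This completes the proof of Proposition 8. ∎

### 4.3 Parts (a), (c) and (d)

For a consistent family, put $f(\cdot,1)=f_A$ and $f(\cdot,0)=f_D$. By (3),
$$E_{\mu^{\mathfrak e}}[X_0(t)/N_0]=\mu^{\mathfrak e}[\vartheta_t]=\mathsf P_tf(\mathfrak e,1).\tag{19}$$
Under the hypotheses of (a), $|\psi|\le C\operatorname{Re}\psi$, so Theorem 2(b) gives clustering. Then $\nu_\theta=(1-\theta)\delta_{\mathbf 0}+\theta\delta_{\mathfrak e}$ is affine in $\theta$. Integrating (2) against $\mu^{\mathfrak e}$, and using (19) and Proposition 8, proves (a).

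For (c), treat $z$ as a mark and take $f(\cdot,1)=X_0/N_0$ and $f(\cdot,0)=Y_0/M_0$. Proposition 8 gives $\vartheta_t(z)\to\theta$ almost surely. Now apply (2) and the continuity of $\theta\mapsto\nu_\theta$.

Part (d) follows in the same way from the $L^1$ statement. ∎

### 4.4 Part (b)

**Necessity of $\hat G=\infty$.** Apply (H) to i.i.d. types of density $1/2$. Then $\nu_{1/2}$ is mono-type, so (3) shows that any two lineages coalesce. Theorem 2(a) gives $\hat G=\infty$.

By (19), in the two remaining cases it suffices to find a $[0,1]$-valued $f$ for which $\mathsf P_tf(\mathfrak e,1)$ almost surely has no limit.

**The case $\rho=\infty$.** By Lemma 4, the event that $\mathsf P_tf(\mathfrak e,1)$ converges is shift-invariant. So if no such $f$ exists, there is almost sure convergence for every $f$. The probability measures $\mu_t(B)=\mathbb E\,\mathsf P_t\mathbf 1_B(\cdot,1)$ then converge on every measurable set $B$.

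By the Vitali–Hahn–Saks theorem, the limit $\mu$ is a probability measure. The convergence extends to bounded measurable functions, so $\mu$ is $\mathsf P_1$-invariant. Since $\mu_0\le\mathbb Q$ and $\mathbb Q$ is invariant, $\mu\le\mathbb Q$. Thus $d\mu/d\mathbb Q$ is bounded and $\mathsf P^*_1$-invariant, and hence constant by §4.1. This is impossible, because $\mathbb Q$ has infinite mass.

**The case where $\rho<\infty$ and $a$ is not sectorial.** We show that a suitable character of the lineage's position rotates almost deterministically, and use it to build $f$.

Choose $k_n$ with $\psi(k_n)=\varepsilon_n-i\omega_n$, $\omega_n>0$ and $\varepsilon_n/\omega_n\to0$. Cauchy–Schwarz gives $\omega_n^2\le2|a|\varepsilon_n$, so $\omega_n\to0$.

The position of $\Theta_t$, started at $o$, is $x_t=S_{\mathcal A(t)}$. Here $S$ is the walk with rates $a$, and $\mathcal A(t)$ is the active time up to $t$. By the ergodicity established in §4.1, $\mathcal A(t)/t\to c_*:=1/(1+\rho)$ almost surely.

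The process $\exp(ik_n\cdot S_s+s\psi(k_n))$ is a martingale with mean $1$ and variance $e^{2s\varepsilon_n}-1$. By Doob's inequality, for each fixed $C$,
$$\sup_{s\le C/\omega_n}\big|e^{ik_n\cdot S_s}-e^{i\omega_ns}\big|\to0\quad\text{in probability}.$$
With $J_n=[2\pi/(c_*\omega_n),\,4\pi/(c_*\omega_n)]$, it follows that
$$\Delta_n:=\sup_{t\in J_n}\big|e^{ik_n\cdot x_t}-e^{ic_*\omega_nt}\big|\to0\quad\text{in }\mathbf P\text{-probability}.$$

Fix $\delta\in(0,1)$. Choose $n$ with $\mathbf P(\Delta_n>\delta)<\delta$ and $\min J_n>1/\delta$. Then choose a finite set $D\subset\mathbb Z^d$ that contains $\{x_t:t\in J_n\}$ with probability greater than $1-\delta$.

Since $\mathbb P$ is aperiodic, the Rokhlin lemma for $\mathbb Z^d$ applies [15]: for every cube $\Lambda$ there is a set $O$ whose translates $T_xO$, $x\in\Lambda$, are disjoint and have total probability arbitrarily close to $1$. Define $\chi=e^{ik_n\cdot x}$ on $T_xO$, and $\chi=1$ elsewhere. For large $\Lambda$,
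$$\mathbb P\big(\chi(T_x\mathfrak e)=e^{ik_n\cdot x}\chi(\mathfrak e)\text{ for all }x\in D\big)>1-\delta .$$
After multiplying $\chi$ by a constant of modulus one, we may assume that $B_\delta=\{|\chi-1|\le\delta\}$ has probability at most $\delta$. This is possible because the bound holds on average over the constant.

Let $t_\delta(\mathfrak e)$ be the first $t\in J_n$ with $\chi(\mathfrak e)e^{ic_*\omega_nt}=1$. Outside the three exceptional events above, $T_{x_t}\mathfrak e\in B_\delta$ at this time. Put $B=\bigcup_{j\ge2}B_{2^{-j}}$ and $f(\mathfrak e,\alpha)=\mathbf 1_B(\mathfrak e)$. Then
$$\sum_{j\ge2}\mathbb E\big[1-\mathsf P_{t_{2^{-j}}(\mathfrak e)}f(\mathfrak e,1)\big]\le3\sum_{j\ge2}2^{-j}<\infty .$$
Since $t_{2^{-j}}>2^j$, we obtain $\limsup_t\mathsf P_tf(\mathfrak e,1)=1$ almost surely.

On the other hand $\mathbb P(B)\le1/2$, so $\theta=\mathbb Q[f]/(1+\rho)<1$. The $L^1$ convergence in Proposition 8 gives $\liminf_t\mathsf P_tf(\mathfrak e,1)\le\theta$ almost surely. So there is almost surely no limit. ∎
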